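\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\op}{\operatorname}
\newcommand{\GW}{\op{GW}}
\newcommand{\Gr}{\op{Gr}}
\newcommand{\GL}{\op{GL}}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\Conf}{\op{Conf}}
\newcommand{\Inv}{\op{Inv}}
\newcommand{\ev}{\op{ev}}
\newcommand{\CW}{\widetilde{\op{CH}}}
\newcommand{\Sat}{\widetilde{\op{Sat}}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\L}{\mathscr{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\YY}{\mathcal{Y}}
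\newcommand{\UU}{\mathcal{U}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\al}{\alpha}

\begin{document}

\title{Chow--Witt correspondences and the geometric Satake equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M15, 14F42, 19G12, 17B37}
\keywords{Chow--Witt groups, Witt-sheaf cohomology, flag varieties, affine Grassmannian, quantum groups}

\begin{abstract}
We prove a geometric Satake equivalence for Chow--Witt groups over any perfect field $F$ of characteristic $\neq2$. For a split simply laced group, the middle-dimensional twisted Chow--Witt correspondences between minuscule convolution varieties are identified with homomorphisms of modules over Lusztig's quantum group of the Langlands dual group. The square of the quantum parameter is the quadratic form $\bra-1\ket\in\GW(F)$. Taking ranks recovers the classical equivalence for these varieties. Taking signatures shows that their relative motives decompose like tilting modules at a fourth root of unity. We also express their Witt-sheaf cohomology as the homology of a sum of Chevalley generators, which accounts for the known formulas for Grassmannians.
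\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper identifies the representation theory that governs Chow--Witt intersection theory on Grassmannians and on the towers of flag varieties built from them.

\textbf{Chow vs.\ Chow--Witt.} Classical Schubert calculus on Grassmannians is tied to the representations of $\GL_n$. A structural form of this link is the geometric Satake equivalence of Lusztig, Ginzburg, Beilinson--Drinfeld and Mirkovi\'c--Vilonen \cite{MV}. In the language of cycles \cite{FKK}, it says that correspondences between certain towers of flag varieties, the convolution varieties, are homomorphisms between tensor products of representations of the dual group.

On the quadratic side, the Chow--Witt rings of Grassmannians were computed by Wendt \cite{Wendt}, and those of type A flag varieties by Hudson, Matszangosz and Wendt \cite{HMW}, as steps towards a refined Schubert calculus. The answers depend on parities and twists in a way that has no classical counterpart. We show that there is a Satake equivalence in this setting too, and that the dual object is a \emph{quantum} group.

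\textbf{Earlier work.} The Satake equivalence has been lifted to Voevodsky motives by Richarz--Scholbach \cite{RS}, and integrally by Cass--van den Hove--Scholbach \cite{CHS}. These theories are oriented and do not see quadratic forms. For real groups, Nadler \cite{Nadler} identified a semisimple subcategory of the perverse sheaves on the real affine Grassmannian. Closest to our result is the theorem of Macerato and Taylor \cite{MT}, who found the principal block of quantum $\op{SL}_2$ at a fourth root of unity on the real affine Grassmannian of $\op{PGL}_2$. Quantum groups also occur in the K-theoretic Satake equivalence of Cautis and Kamnitzer \cite{CK}, where the parameter comes from loop rotation. In our setting it comes from the base field.

\subsection{The Chow--Witt Satake category}

Let $G$ be a split reductive group over $F$ with simply laced root system and simply connected derived group. A minuscule Weyl group orbit $M$ of coweights determines a flag variety $X_M$ inside the affine Grassmannian $\Gr$. For $G=\GL_n$ these are the Grassmannians. A word $\bM=(M_1,\dots,M_r)$ determines the convolution variety $Y_\bM\to\Gr$, a tower of bundles with fibers $X_{M_j}$, of dimension $d_\bM$.

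A two-colouring of the Dynkin diagram singles out twists $\L_\bM$ on these varieties, cf.\ Lemma~\ref{lem:twist}. The category $\Sat$ has the words as objects, and its morphisms are the Chow--Witt correspondences
\begin{equation}\label{eq:sat}
\Sat(\bM,\bN)=\CW^{(d_\bM+d_\bN)/2}_{Y_\bM\times_{\Gr}Y_\bN}
\bigl(Y_\bM\times Y_\bN,\ \L_\bM^{-1}\boxtimes(\omega_{Y_\bN}\otimes\L_\bN)\bigr).
\end{equation}
Put
\[
k=\GW(F),\qquad \pi=\bra-1\ket,\qquad k'=k[q]/(q^2-\pi).
\]
Let $U_q$ be Lusztig's divided power quantum group of the dual group $G^\vee$ over $k'$. Let $V^q_\bM$ be the tensor product of its minuscule modules with weights $M_1,\dots,M_r$.

\begin{theorem}\label{thm:main}
Let $F$ be a perfect field of characteristic $\neq2$. The $\GW(F)$-modules $\Sat(\bM,\bN)$ are free, and there are isomorphisms
\[
\Sat(\bM,\bN)\otimes_kk'\cong\Hom_{U_q}(V^q_\bM,V^q_\bN)
\]
compatible with composition. More precisely, there is an equivalence $\Phi$ from $\Sat$ to the explicit $k$-linear category $\UU$ of Definition~\ref{def:U}, and $\Phi$ takes convolution to the tensor product of $\UU$.
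\end{theorem}

The category $\UU$ is defined over $\Z[\pi]/(\pi^2-1)$. In suitable bases, all structure constants of the calculus \eqref{eq:sat} therefore have the form $a\bra1\ket+b\bra-1\ket$, with $a$ and $b$ independent of $F$.

\subsection{Application: decomposition of motives}

For a $k$-algebra $K$, the additive and idempotent completion of $\Sat\otimes_kK$ is the category of Chow--Witt motives over $\Gr$ generated by the $Y_\bM$, with coefficients in $K$.

\begin{corollary}\label{cor:motives}
\begin{enumerate}
\item Every algebraic cycle of dimension $(d_\bM+d_\bN)/2$ on $Y_\bM\times_{\Gr}Y_\bN$ lifts to \eqref{eq:sat}. Base change along the rank $k\to\Z$ turns $\Sat$ into its Chow-theoretic analogue.
\item Let $k'\to K$ be a homomorphism to a field. The above category of motives is equivalent to the category of tilting modules over $U_q\otimes K$ generated by the $V^q_\bM$ under sums and summands. For $G=\GL_n$, all tilting modules occur.
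\end{enumerate}
\end{corollary}

The signature at an ordering of $F$ gives $q=\sqrt{-1}$, where the category is not semisimple. So the motivic decomposition theorem for semismall maps \cite{dCM} fails for Chow--Witt correspondences even with coefficients of characteristic zero. For convolution varieties, part (2) says what replaces it.

\subsection{Application: $\mathbf{W}$-cohomology}

Write $c_i\in\{0,1\}$ for the colour of the node $i$. Let $V_\bM$ be the module underlying the object $\bM$ of $\UU$, with lowering operators $\sF_i$. Place its part of weight $\nu$ in degree $d_\bM/2+\bra\rho,\nu\ket$.

\begin{theorem}\label{thm:witt}
Naturally in $\bM\in\Sat$, we have
\[
\op{H}^{d_\bM-p}\bigl(Y_\bM,\mathbf{W}(\omega_{Y_\bM}\otimes\L_\bM)\bigr)\cong
\op{H}_p\bigl(V_\bM\otimes_k\op{W}(F),\partial\bigr),
\]
where $\partial=\sum_{c_i=1}(-1)^{1+\bra\al_i,\nu\ket}\sF_i$ on vectors of weight $\nu$.
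\end{theorem}

For Grassmannians, this explains the doubling of degrees and the exterior class found in \cite{Wendt,HMW}, cf.\ Example~\ref{ex:grass}.

\subsection{Strategy and scope}

The main problem is to produce enough cycles. In Chow theory every component of $Y_\bM\times_{\Gr}Y_\bN$ has a class. A Chow--Witt cycle must in addition have vanishing residues along all divisors of this singular variety. We proceed as follows.
\begin{itemize}
\item We construct a fiber functor from semi-infinite orbits and fusion, following \cite{MV}. The points of fusion collide along curves on which their differences are squares. This replaces the choice of an ordering of points on the real line.
\item We compute the case of semisimple rank one by hand. Two answers occur, and they fit together if they alternate along the Dynkin diagram.
\item We lift rank one cycles by specializing a correspondence, as in the construction of stable envelopes by Maulik and Okounkov \cite{MO}, cf.\ also \cite{Danilenko}. This shows that every invariant vector comes from a cycle on a convolution fiber.
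\end{itemize}
The theorem covers types A, D, $\op{E}_6$ and $\op{E}_7$. It says nothing about $\op{E}_8$, which has no nonzero minuscule coweights. It is false in type B, cf.\ Remark~\ref{rem:B}.

\subsection{Structure of the paper}
Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:recollection} supplies the tools from Chow--Witt theory. The two categories are set up in Sections~\ref{sec:geometry} and~\ref{sec:algebra}, and the functor $\Phi$ in Section~\ref{sec:fusion}. Section~\ref{sec:rankone} treats rank one, and Section~\ref{sec:general} the general case. The applications are proved in Section~\ref{sec:applications}.

\section{Notation and conventions}\label{sec:notation}

The field $F$, the group $G$ and the symbols $k,\pi,k'$ are as above. Note that $\pi^2=1$, and that $\pi=-1$ in $\op{W}(F)$.

\begin{itemize}
\item We fix a pinning $T\subset B=TU\subset G$. The simple roots are $\al_i$, and $a_{ij}=\bra\al_i,\al_j^\vee\ket$. The root subgroup of $\al_i$ has coordinate $x_i$, and $n_i\in G$ is the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\in\op{SL}_2$.
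\item We fix $c_i\in\{0,1\}$ with $c_i\neq c_j$ whenever $a_{ij}=-1$.
\item A Weyl orbit $M\subset X_*(T)$ is \emph{minuscule} if it pairs with all roots to $0,\pm1$. Single central coweights are allowed. The variety $X_M=G\cdot t^\mu$, $\mu\in M$, has dimension $d_M$.
\item For $\mu\in M$, consider the positive roots $\beta$ with $\bra\beta,\mu\ket=1$. Their sum is $\delta(\mu)$, and their number is $h(\mu)=d_M/2+\bra\rho,\mu\ket$. Their root subgroups form a vector group $U_\mu$, which we identify with the Bruhat cell $U\cdot t^\mu$.
\item Words are nonempty, and $\mathbf{1}$ is the word $(\{0\})$. A \emph{path} of type $\bM$ is an element $\bmu=(\mu_1,\dots,\mu_r)$ of $\prod M_j$. Its \emph{weight} is $\sum\mu_j$. We write
\[
\mu_{<j}=\sum_{l<j}\mu_l,\qquad \mu_{>j}=\sum_{l>j}\mu_l,\qquad h_{<j}=\sum_{l<j}h(\mu_l),\qquad h(\bmu)=\sum_lh(\mu_l).
\]
\item A path of weight $0$ is \emph{$i$-dominant} if $\bra\al_i,\mu_{<j}\ket\geq0$ for all $j$, and \emph{dominant} if this holds for all $i$. Paths are ordered lexicographically, using total orders on the $M_j$ that refine the dominance order.
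\item $\Conf_r\subset\A^r$ is the locus where the coordinates $z_1,\dots,z_r$ are distinct.
\end{itemize}

\section{Recollection on Chow--Witt groups and specialization}\label{sec:recollection}

\subsection{Cycles and correspondences}

We use the standard operations on Chow--Witt groups with supports \cite{Fasel}: pullbacks between smooth schemes, products, and pushforwards that are proper on the support. They satisfy base change, the projection formula, homotopy invariance and localization.

For $Z$ closed in a smooth $n$-dimensional variety $X$, put
\[
A_p(Z,\L)=\CW^{n-p}_Z(X,\omega_X\otimes\L).
\]
If $Z$ is only locally closed, we first shrink $X$. If $\dim Z\leq p$, then $A_p(Z,\L)$ is the kernel of the residue map on $\bigoplus_{\dim x=p}\GW(\kappa(x),\omega_{\kappa(x)}\otimes\L)$. Its elements are then actual cycles, determined by their coefficients at generic points. For families over a smooth base $S$ we use relative dimensions and $\omega_{X/S}$. The groups are then modules over $\GW(S):=\op{H}^0(S,\mathbf{K}_0^{\op{MW}})$.

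If $Z$ is smooth of dimension $p$, an \emph{orientation} is a trivialization $o$ of $\omega_Z\otimes\L$ up to squares. It defines a class $\bra o\ket\in A_p(Z,\L)$, and $\bra o\ket\times\bra o'\ket=\bra o\wedge o'\ket$.

As in \cite{Fasel}, determinants are graded lines, and we put the twists $\L$ in degree $0$. Classes in $A_p$ then have parity $p$, and all operations obey the Koszul rule with $\pi$ in place of $-1$. In particular, exterior products of correspondences act by
\begin{equation}\label{eq:koszul}
(\varphi\times\psi)(\xi\times\eta)=\pi^{|\psi||\xi|}\,\varphi(\xi)\times\psi(\eta).
\end{equation}

\subsection{Two specialization lemmas}

\begin{lemma}\label{lem:ev}
The $k$-algebra $\GW(\Conf_r)$ is generated by the forms $\bra z_i-z_j\ket$, $i<j$. There is a $k$-algebra homomorphism $\ev\colon\GW(\Conf_r)\to k$ sending all of them to $1$.

Let $O\supset\Conf_r$ be the open set where coincidences are allowed only within one given block of consecutive coordinates. Let $D\subset O$ be the smaller configuration space where all coordinates of the block agree. Then $\ev(a|_{\Conf_r})=\ev(a|_D)$ for $a\in\GW(O)$.
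\end{lemma}

\begin{proof}
It suffices to prove generation for Witt rings. By Milnor's exact sequence \cite{Milnor}, an element unramified on $\Conf_r$ is uniquely of the form $a_0+\sum_{i<r}a_i\bra z_i-z_r\ket$ with $a_i\in\op{W}(F(z_1,\dots,z_{r-1}))$. Its residue along the preimage of a divisor of $\Conf_{r-1}$ is $\partial a_0+\sum\partial a_i\bra z_i-z_r\ket=0$. Uniqueness over the residue field gives $\partial a_i=0$ for all $i$, and we conclude by induction on $r$.

Substituting $z_j=u^{2j}$ makes every $z_i-z_j$ with $i<j$ a square in $F((u))$. The resulting homomorphism therefore lands in $k\subset\GW(F((u)))$. This is $\ev$.

Restriction from $O$ to $D$ is a composite of specialization homomorphisms with uniformizers $z_j-z_{j+1}$. Each of these sends a generator $\bra z_i-z_l\ket$ to such a generator or to $1$. Hence it commutes with $\ev$.
\end{proof}

A \emph{square curve} is a map $z\colon C\to\A^r$, defined on a neighbourhood $C$ of $0$ in $\op{Spec}F[u]$, such that $z(0)=0$, $z(C\setminus0)\subset\Conf_r$, and all $z_i-z_j$ with $i<j$ are squares in $F((u))$. Any square curve computes $\ev$.

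\begin{lemma}\label{lem:extend}
Let $X$ be smooth over a neighbourhood of $0$ in $\op{Spec}F[s]$, with special fiber $X_0$ and a line bundle $\L$. Let $Z\subset X\setminus X_0$ be closed of codimension $c$, and let $\gamma\in\CW^c_Z(X\setminus X_0,\L)$. After the base change $s=u^2$, the class $\gamma$ extends over the special fiber, with support in the preimage of $\overline Z$.
\end{lemma}

\begin{proof}
The obstruction $\partial\gamma$ lies in $\op{H}^{c+1}_{\overline Z\cap X_0}(X,\mathbf{K}^{\op{MW}}_c(\L))$ and is compatible with pullback. This is a group of cycles with coefficients in Witt groups. So we can check the vanishing of the pullback Nisnevich-locally at the generic points of $\overline Z\cap X_0$. There we may assume $X=X_0\times\A^1$ and $\partial\gamma=\beta\times\partial[s]$. Since $[u^2]=(1+\pi)[u]$ and $(1+\pi)\beta=0$, the pullback vanishes.
\end{proof}

\section{Convolution varieties: geometry and twists}\label{sec:geometry}

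\subsection{Admissible twists}

Let $\L_M$ be a $G$-equivariant line bundle on $X_M$, with $T$-weight $\chi(\mu)$ at $t^\mu$. Put $\kappa(\mu)=\chi(\mu)+\delta(\mu)$. We call $\L_M$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\bra\kappa(\mu),\al_i^\vee\ket\equiv c_i\bra\al_i,\mu\ket\pmod2\qquad\text{for all }i\text{ and }\mu\in M.
\end{equation}

\begin{lemma}\label{lem:twist}
Admissible line bundles exist. They satisfy
\begin{equation}\label{eq:kappa}
\kappa(\mu+\al_i^\vee)\equiv\kappa(\mu)+(c_i+1)\al_i\pmod2\qquad\text{if }\bra\al_i,\mu\ket=-1.
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda\in M$ be antidominant, so $\delta(\lambda)=0$. Since $G^{\rm der}$ is simply connected, there is a character $\chi(\lambda)$ with $\bra\chi(\lambda),\al_i^\vee\ket=c_i\bra\al_i,\lambda\ket$ for all $i$. It extends to the stabilizer of $t^\lambda$ and defines $\L_M$.

If $\bra\al_i,\mu\ket=-1$, then $\kappa(\mu+\al_i^\vee)=s_i\kappa(\mu)+\al_i$. So \eqref{eq:adm} at $\mu$ implies \eqref{eq:kappa}. It also implies \eqref{eq:adm} at $\mu+\al_i^\vee$, because $(c_i+1)a_{ij}\equiv c_ja_{ji}$ for all $j$. Induction on $h(\mu)$ finishes the proof.
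\end{proof}

We fix an admissible $\L_M$ for every $M$, with $\L_{\{0\}}$ trivial.

\subsection{The Beilinson--Drinfeld family and its cells}\label{sec:cells}

For the geometry recalled here see \cite{MV,BR}. The family $\YY=\YY_\bM\to\A^r$ parametrizes chains $\EE_0,\dots,\EE_r$ of $G$-bundles on $\op{Spec}F[t]$. Here $\EE_0$ is trivial, and $\EE_j$ is a modification of $\EE_{j-1}$ of type $M_j$ at $t=z_j$. This is a tower of Zariski-locally trivial bundles with fibers $X_{M_j}$. The line bundle $\L=\L_\bM$ is the tensor product of the $\L_{M_j}$, each twisted by the torsor $\EE_{j-1}|_{z_j}$. The fiber over $0$ is $Y=Y_\bM$, and $\EE_r$ defines $m\colon Y\to\Gr$. Over $\Conf_r$ the family is the product $\Conf_r\times\prod X_{M_j}$.

A path $\bmu$ determines a cell $\YY_\bmu\cong\A^r\times\prod U_{\mu_j}$, on which $\EE_j$ is trivialized by
\[
g_j=u_1(t-z_1)^{\mu_1}\cdots u_j(t-z_j)^{\mu_j},\qquad u_l\in U_{\mu_l}.
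\]
The cells partition $\YY$, and the lexicographic order filters $\YY$ by closed unions of cells.

The Borel subgroup $B$ induces a reduction of $\EE_r$, whose degree on $\YY_\bmu$ is the weight of $\bmu$. This degree can only drop under specialization. So the union $\YY_\nu$ of the cells of weight $\nu$ is locally closed. It has pure relative dimension $d_\bM/2+\bra\rho,\nu\ket$. Its fiber $Y_\nu$ over $0$ is the preimage of the semi-infinite orbit $U((t))t^\nu$.

The same semicontinuity holds for the local degrees at distinct points of the line. Consequently, where a block of the $z_j$ stays away from the others, the sum of the $\mu_j$ over that block is locally constant on $\YY_\nu$.

\subsection{The category $\Sat$}\label{sec:category}

Put $\bM^\vee=(-M_r,\dots,-M_1)$, and let $e\in\Gr$ be the base point. Reversing the chain of type $\bM$ gives an isomorphism
\begin{equation}\label{eq:polygon}
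Y_\bM\times_{\Gr}Y_\bN\cong m^{-1}(e)\subset Y_{\bN\bM^\vee}.
\end{equation}
The right-hand side lies in the stratum of weight $0$. So it has dimension at most $(d_\bM+d_\bN)/2$, and it is empty unless this number is an integer. The elements of \eqref{eq:sat} are therefore actual cycles. They are composed by the usual pull--intersect--push formula, and $\varphi\in\Sat(\bM,\bN)$ has parity $|\varphi|=(d_\bN-d_\bM)/2$.

Every such $\varphi$ is invariant under $G^{\rm der}[[t]]$. Indeed, over any field extension this group is generated by root subgroups, and these act trivially by homotopy invariance.

This lets us define the \emph{convolution} $1_\bA*\varphi*1_\bB\in\Sat(\bA\bM\bB,\bA\bN\bB)$. The pairs of chains that agree on their $\bA$- and $\bB$-parts form a variety which is locally $Y_\bA\times(Y_\bM\times_{\Gr}Y_\bN)\times Y_\bB$. On it we take the cycle $\op{id}\times\varphi\times\op{id}$. For the bundle at the end of the $\bA$-part, we only use local trivializations whose image in $G/G^{\rm der}$ is $\prod(t-z_j)^{\mu_j}$, a function that does not depend on the path. Two of these differ by $G^{\rm der}[[t]]$, so the local cycles glue. The same definition works in the family in which the points of the middle block coincide and all other points move freely. We put $\varphi*\psi=(\varphi*1)\circ(1*\psi)$.

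\section{Presentation of the quantum group at \texorpdfstring{$q^2=\bra-1\ket$}{q2=<-1>}}\label{sec:algebra}

Let $V_M=\bigoplus_{\mu\in M}A_{h(\mu)}(U_\mu,\L_M)$. Each summand is free of rank one, generated by the class of a $U$-invariant orientation. If $\bra\al_i,\mu\ket=-1$, then the cell of $\mu+\al_i^\vee$ is the product of the root subgroup of $\al_i$ with the $n_i$-translate of the cell of $\mu$. We define
\[
e_i\bra o\ket=\bra dx_i\wedge n_io\ket,
\]
and we let $f_i$ be the inverse map. On the remaining summands $e_i$ and $f_i$ are zero.

If $\bra\al_i,\mu\ket=\bra\al_{i'},\mu\ket=\pm1$ with $i\neq i'$, then $a_{ii'}=0$, because $\mu$ is minuscule. For $a_{ii'}=0$ the two copies of $\op{SL}_2$ commute, so $e_ie_{i'}=\pi e_{i'}e_i$. Starting from the antidominant weight, we can therefore choose generators $v_\mu=\bra o_\mu\ket$ for which all nonzero matrix entries of the $e_i$ are $1$ or $\pi$.

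Let $V_\bM=\bigotimes_jV_{M_j}$, with basis $v_\bmu$ and graded by weight. Writing $e_i^{(j)}$ and $f_i^{(j)}$ for the operators on the $j$th factor, put
\[
\sE_{i,j}v_\bmu=\pi^{h_{<j}+(c_i+1)\bra\al_i,\mu_{<j}\ket}e_i^{(j)}v_\bmu,\qquad
\sF_{i,j}v_\bmu=\pi^{h_{<j}+c_i\bra\al_i,\mu_{<j}\ket}f_i^{(j)}v_\bmu.
\]
Define $\sE_i^{(n)}=\sum_{j_1<\dots<j_n}\sE_{i,j_1}\cdots\sE_{i,j_n}$, and likewise $\sF_i^{(n)}$. We write $\sF_i=\sF_i^{(1)}$.

\begin{definition}\label{def:U}
The category $\UU$ has the words as objects. A morphism $\bM\to\bN$ is a weight-preserving $k$-linear map $\psi\colon V_\bM\to V_\bN$ such that
\[
\psi\circ\mathsf{X}=\pi^{n|\psi|}\,\mathsf{X}\circ\psi\qquad\text{for all }\mathsf{X}=\sE_i^{(n)},\sF_i^{(n)},
\]
where $|\psi|=(d_\bN-d_\bM)/2$. We write $\Inv(\bM)=\UU(\mathbf1,\bM)\subset V_\bM$.
\end{definition}

The tensor product of $\UU$ is concatenation on objects. On morphisms, $\psi\otimes1$ is the usual map, and $(1\otimes\psi)(v_\bmu\otimes v)=\pi^{|\psi|h(\bmu)}v_\bmu\otimes\psi(v)$. These are morphisms for the following reason. On a tensor product we have $\sE_i^{(n)}=\sum_{a+b=n}\sE_i^{(a)}\mathsf{K}^b\otimes\sE_i^{(b)}$, where $\mathsf K=\pi^{h+(c_i+1)\bra\al_i,\nu\ket}$ in weight $\nu$. Moreover $\psi$ raises $h$ by $|\psi|$, and $\sE_i^{(a)}$ raises it by $a$. The same argument applies to $\sF_i^{(n)}$.

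The next proof uses a rescaling similar to the twistors of \cite{CFLW}.

\begin{proposition}\label{prop:quantum}
\begin{enumerate}
\item There are isomorphisms $V^q_\bM\cong V_\bM\otimes k'$, diagonal in the bases of paths, which identify $\Hom_{U_q}(V^q_\bM,V^q_\bN)$ with $\UU(\bM,\bN)\otimes k'$.
\item $\UU(\bM,\bN)$ is a free direct summand of $\Hom_k(V_\bM,V_\bN)$, and its formation commutes with every change of coefficients. Its rank is the dimension of the corresponding space of $G^\vee$-homomorphisms over $\mathbb C$.
\item The rank of $\Inv(\bM)$ is the number of dominant paths of type $\bM$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A minuscule $U_q$-module has a weight basis in which the Chevalley generators $e_i^0,f_i^0$ have entries $0$ and $1$. On $V^q_\bM$ the generators are the sums over $j$ of
\[
E_{i,j}=q^{\bra\al_i,\mu_{<j}\ket}e_i^{0,(j)},\qquad F_{i,j}=q^{-\bra\al_i,\mu_{>j}\ket}f_i^{0,(j)}.
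\]
Their $n$th divided powers are the sums of ordered products, up to a power of $q$ depending only on $n$.

Consider the graph whose vertices are the paths, with an edge $(i,j)$ that adds $\al_i^\vee$ to $\mu_j$. On a square with edges $(i,j)$ and $(i',j')$, where $j\leq j'$, we have
\[
\sE_{i',j'}\sE_{i,j}=\pi^{1+(c_{i'}+1)a_{ii'}}\,\sE_{i,j}\sE_{i',j'},\qquad
E_{i',j'}E_{i,j}=q^{a_{ii'}}E_{i,j}E_{i',j'}.
\]
The quotient of the two factors is $\beta_{i'i}=\pi^{1+(c_{i'}+1)a_{ii'}}q^{-a_{ii'}}$. From $q^2=\pi$ and the colouring condition we get
\[
\beta_{ii}=1,\qquad\beta_{i'i}\beta_{ii'}=\pi^{(c_i+c_{i'}+1)a_{ii'}}=1.
\]
Order the nodes. Choose functions $\theta_i\colon X_*(T)\to q^\Z$ such that $\theta_{i'}(\nu+\al_i^\vee)/\theta_{i'}(\nu)$ equals $\beta_{i'i}$ for $i<i'$, and $1$ otherwise. Let $\nu$ denote the weight of the source. Then the operators $q^{d_\bM}\theta_i(\nu)E_{i,j}$ satisfy the same relations on squares as the $\sE_{i,j}$.

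The graph has a unique lowest vertex, and any two edges with the same target complete to a square. By induction on $h$, there is therefore a diagonal isomorphism under which
\[
\sE_{i,j}=q^{d_\bM}\theta_i(\nu)E_{i,j}.
\]
At the source of an edge, $\sF_{i,j}\sE_{i,j}=\pi^{\bra\al_i,\mu_{<j}\ket}=q^{1+\bra\al_i,\nu\ket}F_{i,j}E_{i,j}$. Hence $\sF_{i,j}$ is $q^{-d_\bM}F_{i,j}$ times a unit depending only on $i$ and the weight. Since $q^{d_\bN-d_\bM}=\pi^{|\psi|}$, the conditions of Definition~\ref{def:U} say that $\psi$ is $U_q$-linear.

(2) Over any field, minuscule modules are tilting. Tensor products of tilting modules are tilting by Paradowski's theorem \cite{Paradowski}, cf.\ also \cite[Section 7.4]{LTV}. The dimension of the space of homomorphisms between two tilting modules depends only on their characters. So the matrix over $\Z[q^{\pm1}]$ whose kernel is $\Hom_{U_q}$ has the same rank at all primes. Its cokernel is therefore projective.

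The category $\UU$ and the proof of (1) make sense over $k_0=\Z[\pi]/(\pi^2-1)$. By faithfully flat descent, the matrix defining $\UU(\bM,\bN)$ has projective cokernel over $k_0$. This gives (2), since projective $k_0$-modules of constant rank are free.

(3) This follows from (2) and the classical rule for tensoring with a minuscule representation.
\end{proof}

\section{Weight functors and fusion}\label{sec:fusion}

For a smooth scheme $S\to\A^r$, write $A(\YY_\nu|_S)$ for the Chow--Witt group of top relative dimension with twist $\L$. The trivializations $g_j$ give each cell the orientation $o_\bmu=o_{\mu_1}\wedge\dots\wedge o_{\mu_r}$.

\begin{lemma}\label{lem:free}
For each path $\bmu$ of weight $\nu$ there is a class $\xi_\bmu\in A(\YY_\nu)$ that is supported on the cells $\leq\bmu$ and restricts to $\bra o_\bmu\ket$ on $\YY_\bmu$. For every $S$, these classes pull back to a $\GW(S)$-basis of $A(\YY_\nu|_S)$.
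\end{lemma}

\begin{proof}
All cells of $\YY_\nu$ are affine spaces of the same dimension, and $\op{H}^1(\A^n,\mathbf K_0^{\op{MW}})=0$. By localization, $\bra o_\bmu\ket$ therefore extends over the smaller cells. Over $S$, the lexicographic filtration has subquotients contained in $\GW(S)\bra o_\bmu\ket$. The pullbacks of the $\xi_\bmu$ show that equality holds.
\end{proof}

In particular, every $\xi\in A(Y_\nu)$ extends uniquely to $\tilde\xi\in A(\YY_\nu)$. Over $\Conf_r$ the cells are open and closed in $\YY_\nu$. There we can write $\tilde\xi=\sum a_\bmu\bra o_\bmu\ket$ with $a_\bmu\in\GW(\Conf_r)$. We define
\[
\Phi\colon\bigoplus_\nu A(Y_\nu)\xrightarrow{\ \cong\ }V_\bM,\qquad\Phi(\xi)=\sum\ev(a_\bmu)v_\bmu.
\]
This is an isomorphism by triangularity. A correspondence $\varphi\in\Sat(\bM,\bN)$ acts on the groups $A(Y_\nu)$, since it lies over $\Gr$. It thus gives a weight-preserving map $\Phi(\varphi)\colon V_\bM\to V_\bN$, functorially in $\varphi$.

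\begin{remark}\label{rem:curve}
Let $C$ be a square curve, and let $\zeta\in A(\YY_\nu|_C)$ be equal to $\sum b_\bmu\bra o_\bmu\ket$ over $C\setminus0$. Then the images of the $b_\bmu$ in $\GW(F((u)))$ lie in $k$, and they are the coordinates of $\Phi(\zeta|_0)$. Indeed, $\zeta$ is a $\GW(C)$-combination of the $\xi_\bmu$, and any $b\in\GW(C)$ becomes equal to $b(0)$ over $F((u))$.
\end{remark}

\begin{proposition}\label{prop:fusion}
For $\varphi\in\Sat(\bM,\bN)$ we have $\Phi(1_\bA*\varphi*1_\bB)=1\otimes\Phi(\varphi)\otimes1$. Here $\bA$ or $\bB$ may be omitted.
\end{proposition}

\begin{proof}
Let $D\subset O$ be as in Lemma~\ref{lem:ev} for the middle block of $\bA\bM\bB$. Let $z$ be the first coordinate of that block. Over $O$, the stratum $\YY_\nu$ is a disjoint union of pieces, indexed by the outer paths $\bmu',\bmu''$ and the weight $\nu'$ of the middle block.

On such a piece, the bundle before the block has its cell trivialization $g$. Near the points of $\bB$, trivialize the bundle after the block by $g\cdot(t-z)^{\nu'}$. This identifies the piece with the pullback to $O$ of
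\[
\textstyle\prod U_{\mu'_j}\times(\YY_\bM)_{\nu'}\times\prod U_{\mu''_l}.
\]
By Lemma~\ref{lem:free}, any $\tilde\xi$ is given over $O$ by a sum of terms $a\cdot\bra o_{\bmu'}\ket\times\tilde\eta\times\bra o_{\bmu''}\ket$, with $a\in\GW(O)$ and $\eta\in A((Y_\bM)_{\nu'})$.

On a cell over $\Conf_r$, compare the new trivialization at a point $z_l$ of $\bB$ with the old one. They differ by an element of $B$ with torus part $\prod_j\bigl((z_j-z_l)/(z-z_l)\bigr)^{\mu_j}$, where $j$ runs over the block. The change of cell coordinates is triangular. So the product orientation differs from $o_\bmu$ by a monomial in these ratios, and $\ev$ sends this monomial to $1$. Hence
\[
\Phi(\xi)=\sum\ev(a)\,v_{\bmu'}\otimes\Phi(\eta)\otimes v_{\bmu''}.
\]
By Lemma~\ref{lem:ev}, this expression can be read off from $\tilde\xi|_D$. The same holds for $\bA\bN\bB$, with the same space $D$.

The correspondence $1*\varphi*1$ is defined over the affine space $\overline D$. By uniqueness of extensions, it takes $\tilde\xi|_{\overline D}$ to the extension of the image of $\xi$. Over $D$ it acts on each piece as $\op{id}\times\varphi\times\op{id}$. The claim now follows from \eqref{eq:koszul}.
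\end{proof}

\section{The rank one case}\label{sec:rankone}

In this section $G^{\rm der}=\op{SL}_2$, and we drop the index $i$. A minuscule orbit is either a central \emph{singlet} or a \emph{doublet} $\{\mu^+,\mu^-\}$ with $\bra\al,\mu^\pm\ket=\pm1$. For a doublet we use a basis $v_-$, $v_+=e(v_-)$. Admissibility says that $\L_M$ has degree $\equiv c\pmod 2$ on $X_M=\PP^1$.

\begin{lemma}\label{lem:cup}
Let $\bM$ consist of two doublets, and let $\tau$ be the central weight of $V_\bM$. Then
\[
v_+\otimes v_--\pi^c\,v_-\otimes v_+
\]
is the image under $\Phi$ of a cycle supported on $m^{-1}(t^\tau)\cong\PP^1$.
\end{lemma}

\begin{proof}
A two-dimensional irreducible representation of $G$ identifies $\YY$ and its cells with those for $\GL_2$ and $\mu^+=(1,0)$, $\mu^-=(0,1)$. So $\YY$ parametrizes lattices $F[t]^2=\EE_0\supset\EE_1\supset\EE_2$, where $\mathcal Q_j=\EE_{j-1}/\EE_j$ has length one and is supported at $z_j$.

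Line bundles attached to characters of $G$ are trivialized compatibly with all the $g_j$, and squares do not matter. We may therefore take $\L=(\mathcal Q_1\otimes\mathcal Q_2)^{c}$. Let $\epsilon_1,\epsilon_2$ be the standard basis. On a single doublet we may take $o_-=\epsilon_2^{c}$ and $o_+=dx\otimes\epsilon_1^{c}$.

Put $w_1=\epsilon_1+y\epsilon_2$ and $w_2=(t-z_1)\epsilon_2$. Consider the chart with coordinates $y,b$ given by
\[
\EE_1=(w_1,w_2),\qquad\EE_2=\bigl((t-z_2)w_1,\ bw_1+w_2\bigr).
\]
On it, $\L$ is trivialized by $\ell=(\epsilon_2\otimes w_1)^c$. The cell $\YY_{-+}$ is $\{y=0\}$, with orientation $db\otimes\ell$.

The cell $\YY_{+-}$ has coordinate $x=1/y$. It is cut out by the condition $(t-z_1)\epsilon_1\in\EE_2$, which reads $yb=z_1-z_2$. On this cell $\mathcal Q_1$ is trivialized by $\epsilon_1=-y\epsilon_2$, and $\mathcal Q_2$ by $x\epsilon_1+\epsilon_2=w_1/y$. Therefore
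\[
o_{+-}=(-1)^c\,dx\otimes\ell.
\]
Now restrict to the square curve $z_1=u^2$, $z_2=0$. There $x=b/u^2$, so $\bra o_{+-}\ket=\pi^c\bra db\otimes\ell\ket$.

The special fiber of the surface $yb=u^2$ is reduced, with components $\{b=0\}$ and $\{y=0\}$. The first has closure $m^{-1}(t^\tau)$. The two expressions for $\bra o_{+-}\ket$ show that it has no residue along either component. They also show that it specializes to $\gamma+\pi^c\bra o_{-+}\ket$, where $\gamma$ is supported on $m^{-1}(t^\tau)$. The cell $\YY_{-+}$ is closed in $\YY_\tau$, so $\bra o_{-+}\ket$ is a cycle, with image $v_-\otimes v_+$. Remark~\ref{rem:curve} now gives the stated formula for $\Phi(\gamma)$.
\end{proof}

\begin{proposition}\label{prop:rankone}
In rank one, every element of $\Inv(\bM)$ is the image under $\Phi$ of a cycle supported on $m^{-1}(e)$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:cup} gives a correspondence from the singlet $\{\tau\}$ to the pair of doublets. The vector in that lemma is killed by $\sE$ and $\sF$, so $\Phi$ takes this correspondence to a morphism of $\UU$.

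The family of a word, with its oriented cells, is pulled back from the family of the subword of doublets. So moving a singlet within a word changes neither $\Phi$ nor the operators $\sE^{(n)},\sF^{(n)}$.

A dominant path determines a noncrossing matching of the doublets, which pairs each step $+$ with a later step $-$. Start from a word of singlets and insert the matched pairs one at a time. This gives a cycle on $m^{-1}(e)$. By Proposition~\ref{prop:fusion}, its image lies in $\Inv(\bM)$. That image has a unit coefficient at the given path, and all its other terms are lexicographically smaller. These images thus span a direct summand whose rank is the number of dominant paths. By Proposition~\ref{prop:quantum}, this summand is $\Inv(\bM)$.
\end{proof}

\section{The general case}\label{sec:general}

\subsection{Induction from rank one}

Fix a node $i$. Let $P\supset B$ be the corresponding minimal parabolic subgroup, with Levi factor $H$. Then $H^{\rm der}=\op{SL}_2$.

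\begin{proposition}\label{prop:levi}
Let $v\in V_\bM$ have weight $0$ and be killed by all $\sE_i^{(n)}$ and $\sF_i^{(n)}$, $n\geq1$. Then the cycle $\Phi^{-1}(v)$ has coefficient zero at the generic point of every cell $Y_\bmu$ for which $\bmu$ is not $i$-dominant.
\end{proposition}

\begin{proof}
\emph{Step 1: decomposing $V_\bM$.} An $s_i$-orbit $O\subset M$ is minuscule for $H$. Its cells form a $P$-orbit in $X_M$, which is an affine bundle $p$ over the flag variety $X^H_O$ of $H$.

The $P$-equivariant line bundle $\omega_p\otimes\L_M$ descends to an $H$-equivariant line bundle $\L_O$ on $X_O^H$. Its weight at $\mu$ is $\chi(\mu)-\delta(\mu)+\delta^H(\mu)$. So $\L_O$ is admissible for $H$ with colour $c_i$. Pullback of orientations identifies $V_O^H$ with a summand of $V_M$, compatibly with $e_i$. The fiber dimension $b_O=h(\mu)-h^H(\mu)$ does not depend on $\mu\in O$.

For a word $\bO=(O_1,\dots,O_r)$ of such orbits, the cells with $\bmu\in\prod O_j$ form a smooth subvariety $\YY^+_\bO\subset\YY_\bM$. It has a smooth projection $p\colon\YY_\bO^+\to\YY^H_\bO$, with $p^*\L_\bO=\omega_p\otimes\L_\bM$. Moving all fiber coordinates behind all base coordinates shows that $p^*$ acts on oriented cells by
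\[
\iota_\bO\colon V^H_\bO\to V_\bM,\qquad v_\bmu\mapsto\pi^{\sum_{l<j}b_{O_l}h^H(\mu_j)}\,v_\bmu.
\]
Since $h_{<j}=h^H_{<j}+\sum_{l<j}b_{O_l}$, this map intertwines the operators $\sE_{i,j}$ and $\sF_{i,j}$ of $H$ with those of $G$. Also $V_\bM$ is the direct sum of the images of the $\iota_\bO$.

We may therefore assume that $v\in\iota_\bO(\Inv(\bO))$. By Proposition~\ref{prop:rankone}, we then have $v=\iota_\bO\Phi(\eta)$ for a cycle $\eta$ on $Y^H_\bO$ that lies over the base point of $\Gr_H$.

\emph{Step 2: specializing $p^*$.} Let $\YY^P$ be the union of the $\YY_\nu$ with $\nu\in\Z\al_i^\vee$. This is the locally closed locus where the $P$-reduction of $\EE_r$ has degree zero. Passing to the induced $H$-bundle maps it to the Beilinson--Drinfeld Grassmannian of $H$, cf.\ \cite{BR}. Let $\YY'\subset\YY_\bM$ be an open set in which $\YY^P$ is closed.

Over $\Conf_r$, semicontinuity of the local degrees shows that $\YY_\bO^+$ is closed in $\YY^P$. So the graph of $p$ is a Chow--Witt correspondence $\Gamma$ from $\YY^H_\bO$ to $\YY'$ over $\Conf_r$, and it acts by $p^*$.

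Pull $\Gamma$ back along $z_j=s^j$ and apply Lemma~\ref{lem:extend}. We obtain an extension $\overline\Gamma$ over the square curve $C$ given by $z_j=u^{2j}$. Its support lies in the closure of the graph. Hence it lies in the fiber product of $\YY^H_\bO$ and $\YY^P$ over the Grassmannian of $H$. It is proper over $\YY'$, because $\YY^H_\bO$ is proper over the base.

Consequently $\zeta=\overline\Gamma(\tilde\eta)$ is a well-defined element of $A(\YY_0|_C)$, and it equals $p^*\tilde\eta$ over $C\setminus0$. By Remark~\ref{rem:curve}, $\Phi(\zeta|_0)=\iota_\bO\Phi(\eta)=v$. By base change, $\zeta|_0=\overline\Gamma|_0(\eta)$. So the support of $\Phi^{-1}(v)$ maps to the base point of $\Gr_H$.

\emph{Step 3: the cells.} Let $\bmu$ have weight $0$. On $Y_\bmu$, the image of $g_r$ in $H((t))$ is the element of the root subgroup of $\al_i$ with coordinate
\[
\sum_{j:\ \bra\al_i,\mu_j\ket=1}x_i(u_j)\,t^{\bra\al_i,\mu_{<j}\ket}.
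\]
If $\bmu$ is not $i$-dominant, one of these exponents is negative. The generic point of $Y_\bmu$ then does not map to the base point of $\Gr_H$.
\end{proof}

\subsection{Chow--Witt cycles on convolution fibers}

The indexing of the components of $m^{-1}(e)$ by dominant paths, which reappears in the next proof, is known from \cite{FKK}.

\begin{proposition}\label{prop:fiber}
The map $\Phi$ identifies $\Sat(\mathbf1,\bM)=A_{d_\bM/2}(m^{-1}(e),\L)\subset A(Y_0)$ with $\Inv(\bM)$.
\end{proposition}

\begin{proof}
If $\bmu$ is dominant, then $g_r=\prod_jt^{\mu_{<j}}u_jt^{-\mu_{<j}}$ lies in $U[[t]]$. So $Y_\bmu\subset m^{-1}(e)$. If $\bmu$ is not dominant, then the generic point of $Y_\bmu$ is not in $m^{-1}(e)$, by Step~3 above. Thus $\Sat(\mathbf 1,\bM)$ consists of the cycles in $A(Y_0)$ that vanish at the generic points of all non-dominant cells. Let $J$ be its image under $\Phi$. Proposition~\ref{prop:levi}, applied to every $i$, gives $\Inv(\bM)\subset J$.

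Let $N$ be the number of dominant paths. A nonzero combination of the $\xi_\bmu$ with $\bmu$ non-dominant has a nonzero generic coefficient on its largest cell. So taking the coordinates at the dominant $\xi_\bmu$ embeds $J$ in $k^N$.

By Proposition~\ref{prop:quantum}, $\Inv(\bM)$ is free of rank $N$. The determinant of the injection $\Inv(\bM)\to k^N$ is therefore a non-zero-divisor, and it annihilates $J/\Inv(\bM)$. But this quotient lies in the projective module $V_\bM/\Inv(\bM)$. Hence it is zero.
\end{proof}

\subsection{End of proof of Theorem~\ref{thm:main}}

Let $\Delta\cong Y_\bM$ be the subvariety of $Y_{\bM\bM^\vee}$ formed by the chains that retrace their steps. We claim that $\omega_\Delta\otimes\L$ is a square.

For a single orbit $M$, this bundle has weight
\[
-\delta(\mu)+\delta(-\mu)+\chi_M(\mu)+\chi_{-M}(-\mu)\equiv\kappa_M(\mu)+\kappa_{-M}(-\mu)\pmod2
\]
at $t^\mu$. By \eqref{eq:adm}, this weight is even on all coroots. So the bundle has a $G^{\rm der}$-equivariant square root. These square roots twist along the tower, which proves the claim for every word.

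An orientation of $\Delta$ gives an element $\op{coev}\in\Sat(\mathbf1,\bM\bM^\vee)$. Consider the map
\begin{equation}\label{eq:bend}
\Sat(\bM,\bN)\to\Sat(\mathbf1,\bN\bM^\vee),\qquad\varphi\mapsto(\varphi*1)\circ\op{coev}.
\end{equation}
The cycle $\varphi*1$ is the pullback of $\varphi$ along a bundle with fiber $Y_{\bM^\vee}$. Composing with $\op{coev}$ restricts it to the section given by retracing. So \eqref{eq:bend} is the map induced by the isomorphism \eqref{eq:polygon} and an identification of twists. In particular it is bijective.

Put $w=\Phi(\op{coev})\in\Inv(\bM\bM^\vee)$, and define
\[
\Theta\colon\Hom_k(V_\bM,V_\bN)\to V_\bN\otimes V_{\bM^\vee},\qquad\psi\mapsto(\psi\otimes1)w.
\]
By Propositions~\ref{prop:fusion} and~\ref{prop:fiber}, $\Theta\circ\Phi$ maps $\Sat(\bM,\bN)$ bijectively onto $\Inv(\bN\bM^\vee)$.

First take $\bN=\bM$. The coevaluation of the $U_q$-module $V^q_\bM$ pairs each path with its reversed negative, with unit coefficients. By Proposition~\ref{prop:quantum}(1), it gives a nondegenerate tensor in $\Inv(\bM\bM^\vee)\otimes k'$. This tensor has the form $(\psi\otimes1)w$ over $k'$. So $w$ is nondegenerate, and $\Theta$ is an isomorphism for every $\bN$.

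Since $\UU$ is closed under tensor products, $\Theta$ maps $\UU(\bM,\bN)$ into $\Inv(\bN\bM^\vee)$. By Proposition~\ref{prop:quantum}(2) these are direct summands of the same rank, so this map is onto. Hence $\Phi$ maps $\Sat(\bM,\bN)$ bijectively onto $\UU(\bM,\bN)$. The remaining assertions are Propositions~\ref{prop:quantum} and~\ref{prop:fusion}.\qed

\section{Motives and Witt-sheaf cohomology}\label{sec:applications}

\subsection{Rank and signature}

\begin{proof}[Proof of Corollary~\ref{cor:motives}]
(1) By \eqref{eq:bend}, it suffices to treat $\Sat(\mathbf 1,\bM)$. Lemma~\ref{lem:free} identifies $A(Y_0)\otimes_k\Z$ with the free abelian group on the cells of weight $0$. In this group, $\Sat(\mathbf 1,\bM)\otimes_k\Z$ is a direct summand contained in the span of the dominant cells. The ranks agree, so it equals that span, which is $\op{CH}_{d_\bM/2}(m^{-1}(e))$.

(2) Combine Theorem~\ref{thm:main} with the base change property in Proposition~\ref{prop:quantum}(2). For $\GL_n$, every dominant weight is a sum of dominant minuscule weights. So every indecomposable tilting module is a summand of some $V_\bM^q\otimes K$.
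\end{proof}

\begin{example}
For two doublets of $\GL_2$, the map $m$ is the resolution of the projective quadric cone by a Hirzebruch surface. Over $k'$, the endomorphism algebra has a basis $1,x$ with $x^2=(q+q^{-1})x$. Under the rank, $x/2$ splits off the exceptional curve. Under a signature we get $x^2=0$, and the relative motive is indecomposable.
\end{example}

\begin{remark}\label{rem:B}
The simply laced hypothesis cannot be dropped. In type $\op{B}_n$ with $n\geq2$, the variety $X_M$ is a quadric $Q$ of dimension $2n-1$. The fiber of $Y_{(M,M)}$ over the central point is again $Q$. Since $w_0=-1$, the twist restricts trivially to this fiber for every choice of $\L_M$. But $\omega_Q$ is an odd power of $\mathscr O(1)$, so $\op{H}^0(Q,\mathbf W(\omega_Q))=0$. The corresponding group of correspondences is $\Z$, generated by the hyperbolic class. It is not $\GW(F)$-free, already for $F=\mathbb R$.
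\end{remark}

\subsection{The Witt differential}

\begin{proof}[Proof of Theorem~\ref{thm:witt}]
Filter $Y$ by the closed unions of the $Y_\nu$ of dimension at most $p$. Correspondences preserve this filtration. As in Lemma~\ref{lem:free}, the $\mathbf W$-cohomology with supports in $Y_\nu$ is $A(Y_\nu)\otimes_k\op{W}(F)$, concentrated in one degree. So the $\mathbf W$-cohomology of $Y$ is computed by a natural complex $(V_\bM\otimes\op{W}(F),\partial)$. It suffices to find $\partial$ up to a sign depending on the degree.

First let $\bM=(M)$. The boundary of the cell of $\mu$ involves only the cells of $\mu-\al_i^\vee$ with $\bra\al_i,\mu\ket=1$. Two such cells form an affine bundle over $\PP^1$. In the coordinates of Lemma~\ref{lem:cup},
\[
o_+=dx\otimes\epsilon_1^{c_i}=-y^{-2}(-y)^{c_i}\,dy\otimes\epsilon_2^{c_i}.
\]
The residue of $\bra o_+\ket$ at $y=0$ is zero if $c_i=0$, and is $\bra o_-\ket$ if $c_i=1$. Hence $\partial=\sum_{c_i=1}f_i$.

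For general $\bM$, the complex exists over $\A^r$ and is compatible with base change. We may therefore compute $\partial$ over $\Conf_r$ and apply $\ev$. There $\YY=\Conf_r\times\prod X_{M_j}$, and the cells are products of cells. The element $g_{j-1}(z_j)\in B$ has torus part $\prod_{l<j}(z_j-z_l)^{\mu_l}$. So, up to squares, $o_\bmu$ differs from the product orientation by $\prod_{l<j}(z_j-z_l)^{\bra\kappa(\mu_j),\mu_l\ket}$.

Thus $\partial$ is the tensor product differential, conjugated by the signs $(-1)^{\sum_{l<j}\bra\kappa(\mu_j),\mu_l\ket}$. Let $c_i=1$. By \eqref{eq:adm} and \eqref{eq:kappa}, the operator $f_i^{(j)}$ appears with the sign
\[
(-1)^{h_{<j}+\bra\al_i,\mu_{>j}\ket}=(-1)^{1+\bra\al_i,\nu\ket}\,(-1)^{h_{<j}+\bra\al_i,\mu_{<j}\ket}.
\]
The last factor is the sign in the definition of $\sF_{i,j}$.
\end{proof}

\begin{example}\label{ex:grass}
The simple roots of colour $1$ are pairwise orthogonal. So the complex of $X_M$ splits according to the orbits of their reflections, and every orbit with more than one element contributes a contractible complex. The $\mathbf W$-cohomology therefore has a basis indexed by the weights orthogonal to all $\al_i$ with $c_i=1$.

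For the Grassmannian of $a$-planes in $F^{2n}$, the weights are the $a$-element subsets of $\{1,\dots,2n\}$, and the two colourings give the two twists. If the odd nodes have colour $1$, the surviving subsets are unions of the pairs $\{1,2\},\{3,4\},\dots$. These are the doubled Young diagrams. If the even nodes have colour $1$, the surviving subsets are unions of $\{1\},\{2,3\},\dots,\{2n\}$. For odd $a$, such a subset contains exactly one of $1$ and $2n$. Exchanging these two elements shifts the degree by $2n-1$, which is the degree of the exterior class in \cite{Wendt,HMW}.
\end{example}

\end{document}
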